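\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weak Well-Posedness for Stable SDEs: the Exact Range]{The Exact Range of Weak Well-Posedness for SDEs with Singular Drift and Driven by Anisotropic Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

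\begin{abstract}
Let $S$ be a non-degenerate stable process in $\Rd$ whose $i$-th coordinate has index $\alpha_i\in(1,2)$. Put $\alpha=\min_i\alpha_i$ and $d_*=\sum_i\alpha/\alpha_i$. We find all $p,q\in[1,\infty]$ such that
\[
dX_t=dS_t+b(s+t,X_t)dt,\qquad X_0=x,
\]
has a unique weak solution for every $b\in L^\infty_{loc}(\R_+;L^\infty(\Rd))+L^q_{loc}(\R_+;L^p(\Rd))$ and every $(s,x)$. Away from the endpoint $(p,q)=(d_*/(\alpha-1),\infty)$, the condition is $d_*/p+\alpha/q\le\alpha-1$. At the endpoint, well-posedness holds for drifts of arbitrary size if and only if at least two of the indices exceed $\alpha$. For an ordinary $\alpha$-stable process in dimension $d\ge3$, an endpoint drift of arbitrary size gives a well-posed equation as soon as two of its components are subcritical, while one such component is not enough.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the stochastic differential equation
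\begin{equation}\label{sde}
X_t=x+S_t+\int_0^t b(s+u,X_u)\,du,\qquad t\ge0,
\end{equation}
with starting point $(s,x)\in\R_+\times\Rd$, a Borel drift $b=(b^1,\dots,b^d)$ and a stable noise $S$. The only integrability that we ask of a solution is
\begin{equation}\label{int}
\int_0^t|b(s+u,X_u)|\,du<\infty\quad\text{a.s. for all }t\ge0,
\end{equation}
and uniqueness always means uniqueness in law among all weak solutions satisfying \eqref{int}. The drift is taken from
\[
\CL^{p,q}:=L^\infty_{loc}(\R_+;L^\infty(\Rd))+L^q_{loc}(\R_+;L^p(\Rd)),\qquad p,q\in[1,\infty].
\]

When $S$ is a Brownian motion, Krylov and R\"ockner \cite{KR} proved strong well-posedness for $d/p+2/q<1$. R\"ockner and Zhao \cite{RZ} treated weak solutions on the critical line $d/p+2/q=1$, with uniqueness among the solutions that obey a Krylov estimate. At the endpoint $(p,q)=(d,\infty)$ they need either smallness of $b$ or a condition on its divergence. Luo and Zhao \cite{LZ} showed that strong solutions may fail to exist at this endpoint. In the supercritical range, examples of non-uniqueness in law were given by Galeati and Gerencs\'er \cite{GG}.

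For $\alpha$-stable noise with $1<\alpha<2$, Kato-class drifts were studied in \cite{CW,KS} and Besov drifts in \cite{CM}. Following an existence result of Zhang \cite{Zh}, Jin \cite[Theorem 1.1]{Jin} proved that \eqref{sde} has a unique weak solution if $d\ge2$, $S$ is any non-degenerate $\alpha$-stable process, and
\begin{equation}\label{jin}
b\in\CL^{p,q}\quad\text{with}\quad d/p+\alpha/q<\alpha-1.
\end{equation}
Two recent papers reach the critical line. Kinzebulatov and Yue \cite{KY} take isotropic noise and drifts whose unbounded part has small Morrey norm, a class which contains the critical spaces with $q<\infty$. They prove existence, and uniqueness under additional occupation-time bounds. Ye \cite{Ye} allows general L\'evy noise with a gradient estimate, but on the critical line replaces $L^q$ by the smaller Lorentz space $L^{q,1}$. Neither result covers large drifts at the endpoint $q=\infty$. Existence alone is known in the larger range $d/p+(\alpha-1)/q<\alpha-1$ by Butkovsky and Gallay \cite{BG}, who extended a theorem of Krylov \cite{Kr}.

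We determine the exact range of well-posedness, endpoint included. We do so for a wider class of noises than in \cite{Jin}, in which the $i$-th coordinate has its own index $\alpha_i\in(1,2)$ (see Section 2). No symmetry, independence of coordinates or regularity of the spectral measure is assumed. Set
\[
\alpha:=\min_i\alpha_i,\qquad d_*:=\sum_{i=1}^d\frac{\alpha}{\alpha_i},\qquad p_c:=\frac{d_*}{\alpha-1}.
\]

\begin{theorem}\label{main}
Let $d\ge1$ and $p,q\in[1,\infty]$, and let $S$ satisfy Assumption \ref{nondeg}. The SDE \eqref{sde} has a unique weak solution for every $b\in\CL^{p,q}$ and every starting point if and only if one of the following holds:
\begin{itemize}
\item[(i)] $d_*/p+\alpha/q\le\alpha-1$ and $(p,q)\ne(p_c,\infty)$;
\item[(ii)] $(p,q)=(p_c,\infty)$ and at least two of $\alpha_1,\dots,\alpha_d$ are larger than $\alpha$.
\end{itemize}
In every other case some $b\in L^q(\R_+;L^p(\Rd))$ admits two weak solutions from $(0,0)$ with different laws.
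\end{theorem}

If all indices are equal, then $d_*=d$. Thus equality may be allowed in \eqref{jin} when $q<\infty$, and no further pair $(p,q)$ can be added.

The main new feature is the dichotomy at the endpoint. It follows from a statement about individual components of the drift, which also applies to ordinary $\alpha$-stable noise. For $b\in\CL^{p_c,\infty}$, we call the component $b^i$ \emph{subcritical} if $\alpha_i>\alpha$, or if $b^i\in\CL^{\bar p,\infty}$ for some $\bar p>p_c$.

\begin{theorem}\label{endpoint}
Let $S$ satisfy Assumption \ref{nondeg}.
\begin{itemize}
\item[(i)] If $d\ge2$ and $b\in\CL^{p_c,\infty}$ has a subcritical component, then \eqref{sde} has a weak solution for every starting point.
\item[(ii)] If $d\ge3$ and $b\in\CL^{p_c,\infty}$ has two subcritical components, then this solution is unique.
\item[(iii)] If $\alpha_i=\alpha$ for all $i<d$, then there is a compactly supported drift $b\in L^\infty(\R_+;L^{p_c}(\Rd))$, with $b^d=0$ in case $d\ge2$, which admits two weak solutions from $(0,0)$ with different laws.
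\end{itemize}
\end{theorem}

Parts (i) and (ii) involve no smallness, no continuity in time and no condition on the divergence. The number two has a simple meaning. In its noise, a single coordinate hits points, whereas a pair of coordinates does not. Two coordinates which the drift cannot steer therefore keep the solution away from the places where $b$ concentrates.

Our estimates also locate the threshold for existence alone. It is governed by the exponent $p_*:=\sum_i(\alpha_i-1)^{-1}$, which is strictly smaller than $p_c$ unless all indices agree.

\begin{theorem}\label{exist}
Let $S$ satisfy Assumption \ref{nondeg}. If $p_*/p+1/q<1$, then \eqref{sde} has a weak solution for every $b\in\CL^{p,q}$ and every starting point. If $p_*/p+1/q>1$, then some $b\in L^q(\R_+;L^p(\Rd))$ admits no weak solution from $(0,0)$.
\end{theorem}

For equal indices this is the range of \cite{BG}, whose optimality was conjectured there. We do not treat the case of equality in Theorem \ref{exist}; it plays no role in Theorem \ref{main}.

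Let us describe the proof of Theorem \ref{endpoint}. The resolvent series of \cite{Jin} is not available for large endpoint drifts, so we work with the density $\rho_t$ of an arbitrary solution. Since $\rho_t\ge0$, its $L^1$-norm in some of the variables is a marginal density, and the equation for a marginal contains only the remaining components of the drift. If these are subcritical, we gain integrability, and the gain can be iterated. With two subcritical components, $\rho$ becomes integrable enough to be paired with the solution of the backward equation. This gives an $L^1$-contraction at positive times. The large jumps of $S$ make the contraction strict on every scale, which forces two solutions from the same point to agree. The counterexample in (iii) is a self-similar drift that evaluates an infinite AND/OR tree, whose value depends on the data placed at infinite depth.

Section 2 fixes the notation and Section 3 contains the analytic estimates. Existence, and uniqueness away from the endpoint, are proved in Section 4. Section 5 deals with uniqueness at the endpoint. In Section 6 we construct the counterexamples and complete the proofs of the theorems.

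\section{Preliminaries}

We write $p'$ for the exponent conjugate to $p$, and $\|\cdot\|_p$ for the $L^p$-norm. Put
\[
H_i:=1/\alpha_i\in(1/2,1),\quad \bH:=(H_1,\dots,H_d),\quad H:=\max_iH_i,\quad Q:=\sum_iH_i.
\]
Then $p_c=Q/(1-H)$, and the inequality in Theorem \ref{main}(i) reads $Q/p+1/q\le1-H$.

Let $D_r:=\mathrm{diag}(r^{H_1},\dots,r^{H_d})$. The noise $S$ is the L\'evy process with $\E[e^{iu\cdot S_t}]=e^{-t\psi(u)}$, where
\begin{gather*}
\psi(u)=-\int\big(e^{iu\cdot y}-1-iu\cdot y\big)\nu(dy)-iu\cdot\gamma,\\
\nu(B)=\int_{\mathbb S^{d-1}}\mu(d\xi)\int_0^\infty\one_B(D_r\xi)\frac{dr}{r^2},
\end{gather*}
$\gamma\in\Rd$, and $\mu$ is a finite measure. These are operator-stable processes with a diagonal exponent, see \cite{MS}. Examples are given by independent stable coordinates with indices $\alpha_i$. For equal indices we obtain exactly the $\alpha$-stable processes of \cite{Jin}, and the next condition is the one imposed there.

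\begin{assumption}\label{nondeg}
The support of $\nu$ spans $\Rd$.
\end{assumption}

A \emph{weak solution} of \eqref{sde} is a pair $(X,S)$ of adapted c\`adl\`ag processes on a filtered probability space, such that $S$ is a L\'evy process with exponent $\psi$ with respect to the filtration, and \eqref{sde} and \eqref{int} hold. Occasionally we allow $X_0$ to be random. Under almost every regular conditional distribution given $(X_u)_{u\le t}$, the shifted process is a weak solution from $(s+t,X_t)$. Hence uniqueness follows once the one-dimensional distributions are unique for every starting point, by the induction in \cite[Theorem 6.2.3]{SV}.

Our classes of drifts are invariant under the replacement of $b(t,y)$ by $b(s+t,x+y+\gamma t)$. We therefore assume from now on that $\gamma=0$ and $(s,x)=(0,0)$. Then $(S_{rt})_{t\ge0}$ and $(D_rS_t)_{t\ge0}$ have the same law. In particular $\E\sup_{u\le t}|S^i_u|=C_it^{H_i}$, and the Borel--Cantelli lemma gives
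\begin{equation}\label{small}
\sup_{u\le t}|S^i_u|=o(t^{\beta})\quad\text{a.s. as }t\downarrow0,\qquad\beta<H_i.
\end{equation}
The semigroup and the generator of $S$ are denoted by $P_t$ and $A$.

For $\ba\in[0,1]^d$, let $\|f\|_{\ba}$ be the mixed norm obtained by taking the $L^{1/(1-a_i)}$-norm in $x_i$, successively for $i=1,\dots,d$. Thus $\ba=0$ gives $\|f\|_1$, and $\ba=(1/p,\dots,1/p)$ gives $\|f\|_{p'}$. The inequalities of Young and H\"older for mixed norms \cite{BP} say that
\[
\|f*g\|_{\ba+\bc}\le\|f\|_{\ba}\|g\|_{\bc},\qquad
\|fg\|_{\ba}\le\|f\|_p\|g\|_{\ba+(1/p,\dots,1/p)},
\]
whenever all indices lie in $[0,1]^d$, and that $\ba\mapsto\log\|f\|_{\ba}$ is convex. We refer to the last fact as interpolation.

\section{Some Analytical Results}

\begin{lemma}\label{kernel}
For $t>0$, $S_t$ has a smooth density $p_t$, and for all $\ba\in[0,1]^d$,
\begin{equation}\label{ker}
\|p_t\|_{\ba}\le Ct^{-\ba\cdot\bH},\qquad\|\partial_ip_t\|_{\ba}\le Ct^{-H_i-\ba\cdot\bH}.
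\end{equation}
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 3.1]{Pr} and \cite[Lemma 3.1]{Jin}. If $\mathrm{Re}\,\psi(u)=0$, then $u\cdot D_r\xi\in2\pi\mathbb Z$ for all $r>0$ and $\xi\in\mathrm{supp}\,\mu$. By continuity in $r$ these numbers vanish, so $u=0$. Scaling now gives $\mathrm{Re}\,\psi(u)\ge c\sum_i|u_i|^{\alpha_i}$.

Let $\psi_1$ be the part of $\psi$ that comes from $\{|y|\le1\}$. It is smooth with polynomially bounded derivatives, and $\mathrm{Re}(\psi-\psi_1)$ is bounded. Hence $e^{-\psi_1}$ is a Schwartz function, and $p_1$ is the convolution of a Schwartz function with a probability measure. All mixed norms of $p_1$ and $\partial_ip_1$ are thus finite. Finally, $p_t(x)=t^{-Q}p_1(D_t^{-1}x)$.
\end{proof}

In the rest of this section and in Lemma \ref{apriori}, we use only that $S$ is a L\'evy process satisfying \eqref{ker}. Fix $T>0$ and consider
\begin{equation}\label{proc}
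X_t=X_0+S_t+\int_0^t\beta_r\,dr,\qquad \Theta:=\E\int_0^T|\beta_r|\,dr<\infty,
\end{equation}
with $\beta$ progressively measurable. Let $\rho_t$ be the law of $X_t$, and let $J_t(dx):=\E[\beta_t;X_t\in dx]$. Measures are identified with their densities when these exist.

\begin{lemma}\label{duhamel}
Let $0\le s<T$. For every $t\in(s,T]$ with $\int_s^t(t-r)^{-H}\E|\beta_r|\,dr<\infty$, and hence for almost every $t$, the law $\rho_t$ has a density and
\begin{equation}\label{duh}
\rho_t=p_{t-s}*\rho_s-\sum_{i=1}^d\int_s^t\partial_ip_{t-r}*J^i_r\,dr.
\end{equation}
If $a_1=\dots=a_{j-1}=0$ and $0\le\bc^i\le\ba$ coordinatewise, then
\begin{equation}\label{mixed}
\|\rho_t\|_{\ba}\le C(t-s)^{-\ba\cdot\bH}+C\sum_{i\ge j}\int_s^t(t-r)^{-H_i-(\ba-\bc^i)\cdot\bH}\|J_r^i\|_{\bc^i}\,dr.
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\Rd)$, It\^o's formula applied to $P_{t-r}\phi(X_r)$ gives
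\[
\E\phi(X_t)=\E P_{t-s}\phi(X_s)+\int_s^t\E[\beta_r\cdot\nabla P_{t-r}\phi(X_r)]\,dr.
\]
This is \eqref{duh}, where the integral converges in $L^1$ by \eqref{ker}. As $J_r\ll\rho_r$, the measure $J_r$ also has a density for almost every $r$.

Since $\rho_t\ge0$, its $L^1$-norm in $x_1,\dots,x_{j-1}$ equals its integral over these variables. This integration removes the terms with $i<j$ from \eqref{duh}. Young's inequality and \eqref{ker}, applied to the other terms, give \eqref{mixed}.
\end{proof}

\begin{proposition}\label{krylov}
If $1\le\sigma<p/p_*$, then
\begin{equation}\label{kry}
\int_0^T\|\rho_t\|_{p'}^\sigma\,dt\le C(1+\Theta),
\end{equation}
with $C$ independent of $X_0$ and $\beta$.
\end{proposition}

\begin{proof}
Order the coordinates so that $H_1\ge\dots\ge H_d$. Put $\lambda:=\sigma p_*/p<1$ and $\ba^j:=\lambda(\alpha_j-1)e_j$, where $e_j$ is the $j$-th unit vector. We use \eqref{mixed} with $\ba=\ba^j$, $\bc^i=0$ and $s=0$. For $i\ge j$ we have $H_i+\ba^j\cdot\bH\le H_j+\lambda(1-H_j)<1$. Therefore $\int_0^T\|\rho_t\|_{\ba^j}dt\le C(1+\Theta)$.

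The numbers $\theta_j:=1/(p_*(\alpha_j-1))$ add up to one, and $\sigma^{-1}\sum_j\theta_j\ba^j=(1/p,\dots,1/p)$. Since $\|\rho_t\|_1=1$, interpolation yields
\[
\|\rho_t\|_{p'}^\sigma\le\prod_j\|\rho_t\|_{\ba^j}^{\theta_j}\le\sum_j\|\rho_t\|_{\ba^j}.\qedhere
\]
\end{proof}

For the rest of this section we work at the endpoint, in the following setting.

\begin{assumption}\label{endass}
We have $p=p_c<\bar p<\infty$, $1\le k<d$ and $K\ge1$. The class $\CB_K$ consists of all drifts $b$ with these two properties:
\begin{itemize}
\item[(a)] $b=b_1+b_2$ with $\|b_1\|_\infty\le K$ and $\|b_2\|_{L^\infty(\R_+;L^p)}\le K$;
\item[(b)] if $i>d-k$ and $H_i=H$, then $b^i$ has such a decomposition with $\bar p$ in place of $p$.
\end{itemize}
We put $Q_1:=\sum_{i\le d-k}H_i$ and $Q_2:=\sum_{i>d-k}H_i$.
\end{assumption}

If $b\in\CL^{p_c,\infty}$ has $k<d$ subcritical components, then, after a permutation of the coordinates, $b\one_{[0,T]}$ lies in such a class for each $T$.

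\begin{proposition}\label{boot}
Let $b\in\CB_K$, and let $X$ be as in \eqref{proc} with $|\beta^i_t|\le|b^i(t,X_t)|$ for all $i$.
\begin{itemize}
\item[(i)] The estimate \eqref{kry} holds for some $\sigma>1$.
\item[(ii)] If $0<\eps<T$ and $1\le m<Q/Q_1$, then $\|\rho_t\|_m\le C$ for all $t\in[\eps,T]$, and $\E|\beta_t|\le C$ for almost all such $t$.
\end{itemize}
The constants depend on $b$ and $X$ only through $K$ and, in (ii), through an upper bound for $\Theta$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|_{a,c}$ be the mixed norm whose first $d-k$ indices equal $a$ and whose last $k$ indices equal $c$. We write $f\in[a,c;\sigma]$ if, for every $\eps>0$, the norm of $t\mapsto\|f_t\|_{a,c}$ in $L^\sigma([\eps,T])$ is bounded by a constant of the kind allowed in (ii).

Since $Q_1,Q_2>1/2>1-H$, the numbers $a_0:=(1-H)/Q_1$ and $c_0:=(1-H)/Q_2$ lie in $(0,1)$. They satisfy $1/a_0+1/c_0=p$. Choose $\delta>0$ with $Q/\bar p+Q_2\delta<1-H$. Next choose $c_1\in(c_0,1)$ so close to $c_0$ that
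\begin{equation}\label{c1}
Q_2c_1<1,\qquad H+Q_2(c_1-\delta)<1,\qquad H_i+Q_2c_1<1\ \text{ if }H_i<H.
\end{equation}
Finally choose $a_1<a_0$ so close to $a_0$ that $a:=(1/a_1+1/c_1)^{-1}>1/p$.

\emph{Step 1: the gain.} Suppose that $J\in[0,c;\sigma]$ with $0\le c\le1-c_1$. We apply \eqref{mixed} several times, with $s=\eps/2$. The finitely many time kernels that occur do not depend on $c$ and are integrable powers. So they belong to $L^{1/(1-\eta)}(0,T)$ for some $\eta>0$, and convolution with them maps $L^\sigma$ to $L^{\sigma_1}$, where $1/\sigma_1:=(1/\sigma-\eta)^+$.

First take $j=1$. We obtain $\rho\in[\tilde a,c+\tilde c;\sigma_1]$ for
\[
(\tilde a,\tilde c)=(0,0),\quad(a_1,0),\quad(0,\delta),\quad(1/\bar p,\,1/\bar p+\delta),
\]
because each of these pairs has $Q_1\tilde a+Q_2\tilde c<1-H$. The last two pairs and H\"older's inequality give $J^i\in[0,c+\delta;\sigma]$ for every $i>d-k$ with $H_i=H$.

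Now take $j=d-k+1$, so that only the last $k$ components of $J$ enter. For those with $H_i=H$ we use the bound just obtained, and for the others we use $J\in[0,c;\sigma]$. By \eqref{c1},
\begin{equation}\label{marg}
\rho\in[0,c+c_1;\sigma_1].
\end{equation}
Interpolation between \eqref{marg} and $[a_1,c;\sigma_1]$, with weights $a/c_1$ and $a/a_1$, gives
\begin{equation}\label{diag}
\rho\in[a,c+a;\sigma_1].
\end{equation}
We also have $\rho\in[0,c+\tilde c;\sigma_1]$ for all $\tilde c\in[0,c_1]$. Interpolate this with \eqref{diag}, giving the latter the weight $1/(ap)$. With $\tau_0:=(1-1/(ap))c_1>0$ we find $\rho\in[1/p,c+1/p+\tau;\sigma_1]$ for $0\le\tau\le\tau_0$. By H\"older's inequality,
\begin{equation}\label{gain}
J\in[0,c+\tau;\sigma_1],\qquad0\le\tau\le\tau_0.
\end{equation}

\emph{Step 2: proof of (i).} Take $c=0$ and $\sigma=1$, and recall that $\int_0^T\|J_t\|_1dt\le\Theta$. In this case $\ba\cdot\bH<1$ in each application of \eqref{mixed} above. So we may take $s=0$, and each norm in Step 1 is bounded in $L^1([0,T])$ by $C(1+\Theta)$. As $\|\rho_t\|_{p'}^{ap}\le\|\rho_t\|_{a,a}$, we get \eqref{kry} with the exponent $ap>1$.

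\emph{Step 3: the marginal is bounded.} We start from $J\in[0,0;1]$. Finitely many applications of \eqref{gain} with $\tau=0$ give $J\in[0,0;\infty]$ and $\rho\in[1/p,1/p;\infty]$. The latter bounds $\E|\beta_t|$. Finitely many further applications give $J\in[0,1-c_1;\infty]$, and then $\rho\in[0,1;\infty]$ by \eqref{marg}. Since $t\mapsto\rho_t$ is weakly continuous, these bounds on $\rho_t$ hold for every $t\in[\eps,T]$.

\emph{Step 4: proof of (ii).} Suppose that $\|\rho_t\|_m$ is bounded on each $[\eps,T]$ for some $m\ge p'$. By Step 3 this is true for $m=p'$. Then $\|J_t\|_l$ is bounded as well, where $1/l=1/m+1/p$. For $t\in[\eps,T]$ and $0<h\le\eps/2$, Step 3 and \eqref{duh} give
\[
\|p_h*\rho_{t-h}\|_\infty\le\|p_h\|_{1,0}\|\rho_{t-h}\|_{0,1}\le Ch^{-Q_1},\qquad
\|\rho_t-p_h*\rho_{t-h}\|_l\le Ch^{1-H}.
\]
Hence the set $\{\rho_t>2Ch^{-Q_1}\}$ has measure at most $h^{(Q_1+1-H)l}$. It follows that $\|\rho_t\|_{\tilde m}$ is bounded on $[\eps,T]$ whenever
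\[
1\ge\frac1{\tilde m}>\frac{Q_1}{Q_1+1-H}\Big(\frac1m+\frac1p\Big).
\]
As a function of $1/m$, the right-hand side is an increasing contraction with fixed point $Q_1/Q<1/p'$. So every $m<Q/Q_1$ is reached in finitely many steps.
\end{proof}

We turn to the backward equation. Call a drift \emph{smooth} if it is bounded together with all its derivatives. For such a drift and $\phi\in C_c^\infty(\Rd)$, consider
\begin{equation}\label{back}
u(s)=P_{T-s}\phi+\int_s^TP_{r-s}(b\cdot\nabla u)(r)\,dr,\qquad0\le s\le T.
\end{equation}
Since $H<1$, the Picard iteration converges uniformly in $s$ in every space $C_b^n$ and $W^{1,m}$. The limit is a classical solution of $\partial_su+Au+b\cdot\nabla u=0$. By It\^o's formula, $u(s,x)$ is the expectation of $\phi(X_T)$ for the solution that starts from $x$ at time $s$. In particular $|u|\le\|\phi\|_\infty$.

The next lemma interpolates between this bound and the equation. A similar device is used in \cite{RZ}.

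\begin{lemma}\label{grad}
Let $1<l<Q$ and $1/m=1/l-1/p$. There are constants $\lambda_0$ and $C$, depending on $\phi$, $T$, $l$ and $K$, such that for all smooth $b\in\CB_K$,
\[
\int_0^T\int_{\Rd}|\nabla u|^m\one_{\{|\nabla u|>\lambda_0\}}\,dx\,ds\le C.
\]
\end{lemma}

\begin{proof}
Norms are taken over $[0,T]\times\Rd$, and the constants in this proof do not depend on $\lambda_0$. Put $g:=|\nabla u|\one_{\{|\nabla u|>\lambda_0\}}$ and $Y:=\|g\|_m<\infty$. Then
\[
|b\cdot\nabla u|\le2K\lambda_0+F,\qquad F:=\lambda_0|b|\one_{\{|b|>2K\}}+|b|g.
\]
We set $F=0$ after time $T$. On $\{|b|>2K\}$ we have $1\le|b|\le2|b_2|$. Moreover $l<p$ and $\|g\|_l^l\le\lambda_0^{l-m}Y^m$. Therefore
\begin{equation}\label{F}
\|F\|_l^l\le C\big(\lambda_0^l+\lambda_0^{l-m}Y^m+Y^l\big).
\end{equation}
For $0<h\le1$, write \eqref{back} between the times $s$ and $(s+h)\wedge T$. This gives
\[
|\nabla u(s,x)|\le C_0h^{-H}+C\lambda_0h^{1-H}+\int_0^h\int|\nabla p_t(y)|F(s+t,x+y)\,dy\,dt.
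\]
The last term has $L^l$-norm at most $Ch^{1-H}\|F\|_l$. For $\lambda\ge\lambda_0$ take $h=(3C_0/\lambda)^{1/H}$. If $\lambda_0$ is large, then $h\le1$ and the first two terms add up to at most $2\lambda/3$. Hence the set $\{|\nabla u|>\lambda\}$ has measure at most $C\lambda^{-l/H}\|F\|_l^l$.

The condition $l<Q$ is equivalent to $m<l/H$. Integrating over $\lambda$ and using \eqref{F}, we obtain
\[
Y^m\le C\lambda_0^{l-l/H}Y^m+C\lambda_0^{m-l/H}\big(\lambda_0^l+Y^l\big).
\]
Fix $\lambda_0$ so large that $C\lambda_0^{l-l/H}\le1/2$. Since $l<m$, this bounds $Y$.
\end{proof}

\section{Existence of Weak Solutions, and Uniqueness: Non-Endpoint Case}

Because $\sigma>1$ in \eqref{kry}, the drift of a solution can be bounded without any smallness. This way of closing the estimate is that of \cite{Kr,BG}.

\begin{lemma}\label{apriori}
Suppose that $b\in\CL^{p,q}$ with $p_*/p+1/q<1$, or that $b\in\CB_K$ and $(p,q)=(p_c,\infty)$. There is $\sigma\in(q',\infty)$ such that every weak solution, with any initial law, satisfies
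\begin{equation}\label{apr}
\E\int_0^T|b(t,X_t)|\,dt+\int_0^T\|\rho_t\|_{p'}^\sigma\,dt\le C.
\end{equation}
Here $C$ depends on $b$ only through the norms of its two parts on $[0,T]$ in the first case, and through $K$ in the second.
\end{lemma}

\begin{proof}
Let $X^n$ be the process \eqref{proc} with $\beta_t=b(t,X_t)\one\{\int_0^t|b(r,X_r)|dr<n\}$, and let $\Theta_n\le n$ be the corresponding value of $\Theta$. As long as the indicator equals one, $X^n=X$. Hence $|\beta^i_t|\le|b^i(t,X^n_t)|$. By Proposition \ref{krylov} or Proposition \ref{boot}(i), the estimate \eqref{kry} holds for $X^n$ with some $\sigma\in(q',\infty)$. H\"older's inequality gives
\[
\Theta_n\le\E\int_0^T|b(t,X^n_t)|\,dt\le C+C(1+\Theta_n)^{1/\sigma}.
\]
So $\sup_n\Theta_n\le C$. Let $n\to\infty$, and then apply \eqref{kry} to $X$ itself.
\end{proof}

\begin{lemma}\label{limit}
Let the drifts $b^{(n)}$ be bounded and Lipschitz in $x$, locally uniformly in $t$, and let $X^n$ be the corresponding strong solutions. Suppose that $b^{(n)}\to b$ almost everywhere and that, for every $T$,
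\begin{equation}\label{cauchy}
\eps_i:=\sup_{j\ge i}\,\sup_n\,\E\int_0^T|b^{(i)}-b^{(j)}|(t,X^n_t)\,dt\longrightarrow0\quad\text{as }i\to\infty.
\end{equation}
Then, along a subsequence, the finite-dimensional distributions of $X^n$ converge to those of a weak solution with drift $b$.
\end{lemma}

\begin{proof}
Put $V^n:=X^n-S$. For $n\ge i$,
\begin{equation}\label{close}
\E\sup_{t\le T}\Big|V^n_t-\int_0^tb^{(i)}(r,X^n_r)\,dr\Big|\le\eps_i.
\end{equation}
The integral here is Lipschitz in $t$, uniformly in $n$. So $(V^n)$ is tight in the space of continuous paths. Along a subsequence $(V^n,S)$ converges in law to a pair $(V,S)$, with the Skorokhod topology in the second entry. Since $S$ has no fixed jump times, the finite-dimensional distributions converge. Thus $S$ is a L\'evy process for the filtration generated by $(V,S)$.

Let $X:=S+V$. The integrals in \eqref{cauchy} and \eqref{close} are continuous functionals of the path, so both bounds pass to $(X,V)$. Consequently $b^{(i)}(t,X_t)$ converges in $L^1(dt\otimes\PP)$ to some $\beta_t$, and $V_t=\int_0^t\beta_rdr$. By Lemma \ref{duhamel}, $X_t$ has a density for almost every $t$. Hence $\beta_t=b(t,X_t)$ almost everywhere.
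\end{proof}

\begin{proposition}\label{ex}
A weak solution exists if $b\in\CL^{p,q}$ with $p_*/p+1/q<1$, and also under the assumptions of Theorem \ref{endpoint}(i).
\end{proposition}

\begin{proof}
Extend $b$ by zero to $t<0$, and let $b^{(n)}$ be its mollifications in time and space. By Lemma \ref{apriori}, the solutions $X^n$ satisfy \eqref{apr} uniformly in $n$. In particular $\sup_n\sup_{t\le T}\PP(|X^n_t|>R)\to0$ as $R\to\infty$.

If $p<\infty$, write $b=b_1+b_2$ as in the definition of $\CL^{p,q}$. If $p=\infty$, put $b_1=b$ and $b_2=0$, and replace $p$ by a finite exponent with $p_*/p+1/q<1$; Proposition \ref{krylov} then gives \eqref{apr} for this exponent and some $\sigma>q'$. In both cases $\sigma'<q$, and
\begin{equation}\label{occ}
\E\int_0^T|f(t,X^n_t)|\,dt\le C\|f\|_{L^{\sigma'}([0,T];L^p)}.
\end{equation}
The sequences $b_2^{(n)}$ and $b_1^{(n)}\one_{\{|x|\le R\}}$ converge in the norm on the right, and $b_1^{(n)}$ is bounded in $L^1([0,T];L^\infty)$. Letting $R\to\infty$ we obtain \eqref{cauchy}, and Lemma \ref{limit} applies.
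\end{proof}

\begin{proposition}\label{line}
Under condition (i) of Theorem \ref{main}, every $b\in\CL^{p,q}$ admits a unique weak solution.
\end{proposition}

\begin{proof}
We have $p>p_c$. After lowering $q$ we may assume that $1<q<\infty$ and $H+Q/p=1/q'$. Since $p_*=\sum_iH_i/(1-H_i)\le Q/(1-H)$,
\[
\frac{p_*}{p}\le1-\frac1{q(1-H)}<1-\frac1q.
\]
So Proposition \ref{ex} gives a solution, and Lemma \ref{apriori} applies to all solutions.

Let $\rho_t$ and $\tilde\rho_t$ be the laws of two solutions. Then $f(t):=\|\rho_t-\tilde\rho_t\|_{p'}$ belongs to $L^\sigma([0,T])$, where $q'<\sigma<\infty$. Write $b=b_1+b_2$ with $b_1$ bounded on $[0,T]$. By \eqref{duh} and \eqref{ker}, for almost every $t$,
\[
f(t)\le C\int_0^t\Big((t-r)^{-H}+(t-r)^{-1/q'}\|b_2(r)\|_p\Big)f(r)\,dr.
\]
By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-1/q'}$ maps $L^\tau(\R)$ to $L^\sigma(\R)$ when $1/\tau=1/\sigma+1/q<1$. If $f=0$ almost everywhere on $[0,t_0]$ and $I=[t_0,t_0+h]\subset[0,T]$, we therefore get
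\[
\|f\|_{L^\sigma(I)}\le C\big(h^{1-H}+\|b_2\|_{L^q(I;L^p)}\big)\|f\|_{L^\sigma(I)}.
\]
As $q<\infty$, the factor on the right is less than one for small $h$, uniformly in $t_0$. Hence $f=0$ almost everywhere, and $\rho_t=\tilde\rho_t$ for all $t$ by weak continuity.
\end{proof}

\section{Uniqueness of Weak Solutions: Endpoint Case}

In this section Assumption \ref{endass} holds with $k=2$. Since every $H_i$ exceeds $1/2$,
\begin{equation}\label{two}
Q_2>1.
\end{equation}
For a smooth drift $b$, let $\CT^b_{s,t}$ be the operator that carries the law of a solution at time $s$ to its law at time $t$. It extends to a linear contraction of $L^1(\Rd)$. Suprema over $b$ below are taken over the smooth drifts in $\CB_K$.

\begin{lemma}\label{contr}
Let $\rho_t$ and $\tilde\rho_t$ be the laws of two weak solutions with the same drift in $\CB_K$. For $0<s<T$,
\[
\|\rho_T-\tilde\rho_T\|_1\le\sup_b\|\CT^b_{s,T}(\rho_s-\tilde\rho_s)\|_1\le\|\rho_s-\tilde\rho_s\|_1.
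\]
\end{lemma}

\begin{proof}
Let $b$ be the given drift and $b^{(n)}\in\CB_K$ its mollifications. Fix $\phi\in C_c^\infty(\Rd)$, and let $u^n$ solve \eqref{back} with drift $b^{(n)}$. By It\^o's formula,
\begin{equation}\label{dual}
\int\phi\,\big(\rho_T-\CT^{b^{(n)}}_{s,T}\rho_s\big)\,dx=\int_s^T\int(b-b^{(n)})\cdot\nabla u^n\,\rho\,dx\,dt.
\end{equation}
By \eqref{two} we can choose $l\in(Q/Q_2,Q)$. Then $l'<Q/Q_1$. So $\rho\in L^1\cap L^{l'}$ on $[s,T]\times\Rd$, by Lemma \ref{apriori} and Proposition \ref{boot}(ii). By Lemma \ref{grad}, the right-hand side of \eqref{dual} is at most
\[
\lambda_0\|(b-b^{(n)})\rho\|_1+C\|(b-b^{(n)})\rho\|_{m'},\qquad\frac1{m'}=\frac1{l'}+\frac1p,
\]
in absolute value, with norms over $[s,T]\times\Rd$. Both terms tend to zero, because $b_1^{(n)}\to b_1$ boundedly and almost everywhere, and $b_2^{(n)}\to b_2$ in $L^p$. The same holds for $\tilde\rho$. It remains to subtract and to take the supremum over $|\phi|\le1$.
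\end{proof}

The lemma does not apply at $s=0$. To reach the initial time we need a strict contraction, uniform in the drift.

\begin{lemma}\label{strict}
If $g\in L^1(\Rd)$, $g\ne0$ and $\int g\,dx=0$, then $\sup_b\|\CT^b_{1,2}g\|_1<\|g\|_1$.
\end{lemma}

\begin{proof}
Let $\nu_1(dy):=\frac12(1\wedge|y|^2)\nu(dy)$, let $\pi$ be $\nu_1$ normalized to mass one, and put $\Pi f:=\pi*f$. Write $S=\hat S+N$, where $N$ is a compound Poisson process with L\'evy measure $\nu_1$ and $\hat S$ is an independent L\'evy process. Since $\nu_1\le\nu/2$, the density $\hat p_t$ of $\hat S_t$ is the convolution of $p_{t/2}$ with a probability measure. So $\hat S$ satisfies \eqref{ker}. Let $\hat\CT^b_{s,t}$ be the analogue of $\CT^b_{s,t}$ for the noise $\hat S$.

\emph{Step 1.} We show that for every $f\in L^1(\Rd)$,
\[
\omega(h,f):=\sup_b\ \sup_{0\le t-s\le h}\|\hat\CT^b_{s,t}f-f\|_1\longrightarrow0\quad\text{as }h\downarrow0.
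\]
By linearity and density we may take $f=\hat p_\eps*f_0$, with $f_0$ a probability density. Then $f$ is the law at time $\eps$ of a solution whose drift is switched off on $[0,\eps)$. After time $\eps$ we give this solution the drift $b(s-\eps+\cdot,\cdot)$. The combined drift lies in $\CB_K$. So by Lemma \ref{apriori} and Proposition \ref{boot}(ii), $\E|\beta_t|\le C$ on $[\eps,\eps+1]$, uniformly in $b$ and $s$. Now \eqref{duh} gives $\|\hat\CT^b_{s,t}f-\hat p_{t-s}*f\|_1\le C(t-s)^{1-H}$ for $t-s\le1$, and the assertion follows.

\emph{Step 2.} We show that $\|\Pi^jg\|_1<\|g\|_1$ for some $j$. The function
\[
G(x):=\int g^+(w-x)\wedge g^-(w)\,dw
\]
is continuous, non-negative and not identically zero. The group generated by $\mathrm{supp}\,\pi$ is dense in $\Rd$, since otherwise $\mathrm{Re}\,\psi$ would vanish at some $u\ne0$. Also $0\in\mathrm{supp}\,\pi$. Hence there are $j$ and $x,x'\in\mathrm{supp}\,\pi^{*j}$ with $G(x-x')>0$. By concavity of the minimum,
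\[
\|g\|_1-\|\Pi^jg\|_1=2\int\Pi^jg^+\wedge\Pi^jg^-\,dw\ge2\iint G(x-x')\,\pi^{*j}(dx)\pi^{*j}(dx')>0.
\]
Denote the left-hand side by $2c$.

\emph{Step 3.} Choose $h\in(0,1]$ with $\sum_{i=0}^j\omega(h,\Pi^ig)\le c$. Conditioning on the jump times $t_1<\dots<t_n$ of $N$ in $(1,1+h]$, we see that $\CT^b_{1,1+h}$ is the expectation of the contraction
\[
\hat\CT^b_{t_n,1+h}\,\Pi\,\hat\CT^b_{t_{n-1},t_n}\,\Pi\cdots\Pi\,\hat\CT^b_{1,t_1}.
\]
On the event $\{n=j\}$, a telescoping sum shows that this operator maps $g$ to within distance $c$ of $\Pi^jg$. Therefore
\[
\|\CT^b_{1,2}g\|_1\le\|\CT^b_{1,1+h}g\|_1\le\|g\|_1-c\,\PP(n=j),
\]
and $\PP(n=j)$ is positive and independent of $b$.
\end{proof}

\begin{proposition}\label{uniq}
Under the assumptions of Theorem \ref{endpoint}(ii), weak solutions are unique.
\end{proposition}

\begin{proof}
We may switch off the drift after an arbitrary time, and so assume that $b\in\CB_K$. Let $\rho_t$ and $\tilde\rho_t$ be the laws of two solutions from $(0,0)$, and put $\Delta(t):=\|\rho_t-\tilde\rho_t\|_1$. By Lemma \ref{contr}, $\Delta$ is non-increasing on $(0,\infty)$. It suffices to show that $\Delta(0+)=0$.

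If $X$ is a solution and $0<h\le1$, then $D_h^{-1}X_{ht}$ is a solution with drift $hD_h^{-1}b(ht,D_hx)$. This drift lies in $\CB_K$, because $1-H-Q/p=0$ and $\bar p>p$. Let $\rho^h_t$ be the law of the rescaled solution. The family $(\rho^h_1)_{h\le1}$ is tight by \eqref{apr}. By Proposition \ref{boot}(ii) and \eqref{duh},
\[
\|\rho^h_1-p_\eps*\rho^h_{1-\eps}\|_1\le C\eps^{1-H},\qquad0<\eps\le1/2,
\]
uniformly in $h$. The family is thus equicontinuous under translations, and relatively compact in $L^1$ by the Kolmogorov--Riesz theorem. The same is true of $(\tilde\rho^h_1)_{h\le1}$.

Along some sequence $h\downarrow0$, therefore, $g_h:=\rho^h_1-\tilde\rho^h_1$ converges in $L^1$ to a function $g$ with $\int g\,dx=0$ and $\|g\|_1=\Delta(0+)$. Lemma \ref{contr}, applied to the rescaled solutions, gives
\[
\Delta(2h)\le\sup_b\|\CT^b_{1,2}g\|_1+\|g_h-g\|_1.
\]
In the limit, $\|g\|_1\le\sup_b\|\CT^b_{1,2}g\|_1$. By Lemma \ref{strict}, $g=0$.
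\end{proof}

\section{Counterexamples and Proofs of the Main Results}

We begin with the supercritical range, where we adapt the idea of \cite[Section 1.3]{GG}.

\begin{proposition}\label{super}
If $Q/p+1/q>1-H$, then some $b\in L^q(\R_+;L^p(\Rd))$ admits two weak solutions with different laws.
\end{proposition}

\begin{proof}
Assume that $H_1=H$, and put $h_i:=H_i-\eps$ with a small $\eps>0$. Let $\chi$ be smooth, equal to one on $[-1,1]^d$ and zero outside $(-2,2)^d$. Define
\[
b(t,x):=3h_1t^{h_1-1}\chi\big(t^{-h_1}x_1-3,\,t^{-h_2}x_2,\dots,t^{-h_d}x_d\big)e_1\one_{(0,1]}(t).
\]
Then $\|b(t)\|_p=Ct^{h_1-1+\sum_ih_i/p}$, which lies in $L^q(0,1)$ if $\eps$ is small. By \eqref{small}, the stopping time $\tau:=1\wedge\inf\{t:|S^i_t|>t^{h_i}\text{ for some }i\}$ is almost surely positive. On $[0,\tau]$ both $S_t$ and $S_t+3t^{h_1}e_1$ solve the equation. Both extend to strong solutions, since $b$ is bounded and Lipschitz in $x$ away from $t=0$. As $t\downarrow0$, the first coordinate divided by $t^{h_1}$ tends to $0$ for one solution and to $3$ for the other.
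\end{proof}

The next construction uses the fact that alternating AND and OR gates correct small errors, an idea going back to Moore and Shannon \cite{MSh} and Valiant \cite{Va}. A bit is stored in the sign of the first coordinate. The drift does not act on the last coordinate, so it has to search for that coordinate by scanning. There is enough time for a scan because $\alpha_d>1$.

\begin{proposition}\label{tree}
The assertion of Theorem \ref{endpoint}(iii) holds.
\end{proposition}

\begin{proof}
For $d\ge2$ write $x=(y,z)$ with $z=x_d$, and let $Z:=S^d$. For $d=1$ let $y=x$; in that case all references to $z$, windows and offsets are to be dropped, and a scan consists of a single child. We write $y=(y_1,y')$, and $Y=(Y^1,Y')$ for the corresponding part of a solution. Let $p=p_c$.

\emph{Step 1: pulses.} Fix an integer $N$ so large that $\lambda:=N^{-\alpha_d}$ and $\theta:=\lambda^H$ satisfy $(2N+5)\lambda\le1/2$ and $\theta\le1/10$. Put $\Lambda:=\log(4/\theta)$. For $c\in\{-1,0,1\}$, let $f_c(v)=\Lambda(c-v)$ on $[-1,1]$, let $f_c=0$ outside $(-2,2)$, and interpolate linearly in between. A \emph{profile} is one of the functions $\pm f_0$, $\pm|f_0|$, $f_{\pm1}$. The time-one map $G_f$ of $\dot v=f(v)$ is increasing, and
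\begin{equation}\label{G}
\begin{gathered}
G_{f_0}(-1)=G_{|f_0|}(-1)=-\theta/4,\qquad G_{-f_0}(\theta/4)=G_{|f_0|}(\theta/4)=1,\\
G_{-|f_0|}(0)=0,\qquad G_{f_1}(-1)=1-\theta/2.
\end{gathered}
\end{equation}
Let $\chi$ be a smooth radial function, equal to one for $|y|\le4$ and zero for $|y|\ge5$. Put $B_f(y):=\chi(y)(f(y_1),-\Lambda y')$. Let $L$ be a common Lipschitz constant of these fields, and set $\eta:=\theta e^{-L}/4$.

Run the field $B_f$ for unit time, with an additive perturbation of oscillation at most $\eta$, from a point with $|y_1|\le3$ and $|y'|\le1$. The unperturbed trajectory stays in $\{\chi=1\}$. By Gronwall's lemma the endpoint $\bar y$ satisfies
\begin{equation}\label{pulse}
|\bar y_1-G_f(y_1)|\le\theta/4,\qquad|\bar y'|\le\theta/2.
\end{equation}

\emph{Step 2: the drift.} Let $\kappa:=10^{-3}$. For a large $R$, to be fixed below, put $r_n:=R\lambda^{nH}=R\theta^n$ and $w_n:=R\lambda^{nH_d}=RN^{-n}$. A \emph{node} of level $n$ is a pair $(I,W)$, consisting of a time interval of length $\lambda^n$ and a \emph{window}, which is an interval of length $w_n$ on the $z$-axis. The root is $([0,1),[-w_0/2,w_0/2))$.

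The interval $I$ of a node begins with consecutive half-open intervals of length $\lambda^{n+1}$, grouped as
\[
\text{pulse},\quad\text{scan},\quad\text{pulse},\quad\text{scan},\quad\text{pulse}.
\]
A pulse is one such interval and a scan is $N+1$ of them. Each scan has an \emph{offset} $U\in[0,1)$ and a grid $\inf W+w_{n+1}(\mathbb Z-U)$. Its $i$-th interval, together with the window $\inf W+w_{n+1}[i-1-U,i-U)$, is a node of level $n+1$, called a \emph{child}. The windows of one scan cover $W$.

The cutoff of a node is $1\wedge(\mathrm{dist}(z,W^c)/(\kappa w_n))$. Let $\zeta(z)$ be the product of the cutoffs of the node and of all its ancestors. On the three pulses of the node we set
\begin{equation}\label{drift}
b(t,y,z):=\zeta(z)\,r_n\lambda^{-n-1}\big(B_f(y/r_n),0\big),
\end{equation}
with $f=f_0$, $f=(-1)^n|f_0|$ and $f=-f_0$, in this order. At times that belong to no pulse we set $b=0$. On a pulse of level $n$ we have $\|b(t)\|_p\le C\lambda^{n(H-1+Q/p)}=C$. So $b$ has compact support and lies in $L^\infty(\R_+;L^p)$.

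For $M\in\mathbb N$ and $\varsigma=\pm1$, define $b^{M,\varsigma}$ as follows. It equals $b$ outside the intervals of level $M$. On each of those intervals it consists of the first pulse alone, given by \eqref{drift} with $f=f_\varsigma$. This drift is bounded and Lipschitz in $x$. Let $X^{M,\varsigma}$ be its strong solution; the $z$-coordinate of this solution is $Z$.

For fixed $\varsigma$, these drifts satisfy the hypotheses of Lemma \ref{limit}. Indeed, $b^{M,\varsigma}-b$ is bounded in $L^\infty(\R_+;L^p)$ and vanishes outside a set of times of measure at most $2^{-M}$. If $d\ge2$, all the drifts lie in one class $\CB_K$ with $k=1$. So Lemma \ref{apriori} gives \eqref{occ} with $\sigma'<\infty$, and \eqref{cauchy} follows. If $d=1$, it follows from $\|b^{M,\varsigma}-b\|_{L^1(\R_+;L^\infty)}\le C(2\theta)^M$.

\emph{Step 3: the dynamics.} Call a node $(I,W)$ of level $n$ \emph{good} if
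\begin{itemize}
\item the $y$-part of $S$ oscillates by at most $\eta r_n$ on $I$;
\item $Z$ oscillates by at most $\kappa w_{n+1}$ on $I$;
\item $Z_{\inf I}$ has distance at least $2\kappa w_{n+1}$ from the grids of both scans.
\end{itemize}
In each scan we \emph{select} the child whose window contains $Z_{\inf I}$, or the first child if there is none. Call a node \emph{visible} if $\zeta(Z_t)=1$ for all $t\in I$. A good root is visible. If a node is good and visible, then its two selected children are visible, and the cutoffs of all its other children vanish at $Z_t$ for $t\in I$. Thus during a scan the drift acts only in the interval of the selected child.

Fix $M$ and $\varsigma$, and call the level $n$ \emph{favourable} if $(-1)^n=\varsigma$. A node of level $M$ \emph{succeeds} if it is good. A node of level $n<M$ succeeds if it is good and, in addition, at least one selected child succeeds (for favourable $n$) or both selected children succeed (for the other $n$).

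\begin{claim}\label{cl}
Suppose that a visible node $(I,W)$ of level $n\le M$ succeeds. If $X^{M,\varsigma}$ satisfies $\varsigma Y^1\ge-r_n$ and $|Y'|\le r_n$ at time $\inf I$, then $\varsigma Y^1\ge r_n/2$ at time $\sup I$.
\end{claim}

The claim involves the $y$-part of the noise only through its oscillation. After replacing $y_1$ by $\varsigma y_1$, we may thus take $\varsigma=1$, with the middle profile equal to $|f_0|$ on favourable levels and to $-|f_0|$ on the others. We use downward induction on $n$, and units in which $r_n=1$.

We need one observation. Let $P$ be the projection onto $y_1$ or onto $y'$. Suppose that on a subinterval $[t_0,t_1]$ of $\overline I$ the $P$-part of the drift vanishes where $|Py|\ge a$. The function $P(Y_t-S_t+S_{t_0})$ is absolutely continuous, and its derivative vanishes almost everywhere on the set where its norm exceeds $a+\eta$. So it either has norm at most $a+\eta$ throughout, or is constant. Hence
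\begin{equation}\label{alt}
\begin{gathered}
\text{either }|PY|\le a+2\eta\text{ on }[t_0,t_1],\\
\text{or }|PY_{t_0}|>a+\eta\text{ and }|PY-PY_{t_0}|\le\eta\text{ on }[t_0,t_1].
\end{gathered}
\end{equation}

Apply \eqref{alt} to $Y^1$ on all of $I$, with $a=2$. In the second case $Y^1$ ends above $2$ and we are done. So assume that $|Y^1|\le3$ on $I$. If $n=M$, then \eqref{G} and \eqref{pulse} show that $Y^1$ ends above $1-3\theta/4-\eta\ge1/2$.

Let $n<M$. On a scan, \eqref{alt} holds with $a=2\theta$ for $Y^1$ and with $a=5\theta$ for $Y'$. So a scan that begins with $|Y'|\le\theta/2$ ends with $|Y'|\le1$. Hence \eqref{pulse} applies to all three pulses, and both scans do begin with $|Y'|\le\theta/2$. Moreover:
\begin{itemize}
\item[(a)] A scan that begins with $Y^1\ge-\theta/2$ ends with $Y^1\ge-1$.
\item[(b)] A scan that begins with $Y^1\ge1-\theta/4$ ends with $Y^1\ge\theta/4$.
\item[(c)] A scan that begins with $Y^1\ge-\theta/2$, and whose selected child succeeds, ends with $Y^1\ge\theta/4$.
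\end{itemize}
Here (a) and (b) follow from \eqref{alt}. In (c), the selected child begins with $Y^1\ge-\theta$ and $|Y'|\le\theta$. By induction it ends with $Y^1\ge\theta/2$, and the rest of the scan costs at most $\eta\le\theta/4$.

By \eqref{G} and \eqref{pulse}, the first scan begins with $Y^1\ge-\theta/2$. There are three cases.
\begin{itemize}
\item The level is favourable and the first selected child succeeds. By (c), the second pulse ends with $Y^1\ge1-\theta/4$, and (b) applies to the second scan.
\item The level is favourable and the second selected child succeeds. By (a), the second pulse ends with $Y^1\ge-\theta/2$, and (c) applies to the second scan.
\item The level is not favourable and both selected children succeed. By (c), the second pulse ends with $Y^1\ge-\theta/4$, and (c) applies to the second scan.
\end{itemize}
In each case the third pulse begins with $Y^1\ge\theta/4$. So $Y^1\ge1-\theta/4-\eta\ge1/2$ at time $\sup I$. This proves Claim \ref{cl}.

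\emph{Step 4: the probability of success.} Let the offsets be independent and uniformly distributed, and independent of $S$. Let $\mathcal G_t$ be generated by $(S_u)_{u\le t}$ and by the offsets of the nodes with $\inf I<t$. By scaling, we can fix $R$ so large that on every level the two oscillation conditions hold with probability at least $1-2\kappa$. Given $\mathcal G_{\inf I}$, the grid condition fails with probability at most $8\kappa$. So a node is good with conditional probability at least $1-\eps$, where $\eps:=1/100$.

Let $\delta_n$ be the least constant that bounds, for all nodes of level $n$, the conditional probability of not succeeding given $\mathcal G_{\inf I}$. The success of a node is $\mathcal G_{\sup I}$-measurable, and both selections are known before the first scan begins. Hence $\delta_M\le\eps$, and for $n<M$,
\[
\delta_n\le\eps+\delta_{n+1}^2\quad\text{if $n$ is favourable},\qquad\delta_n\le\eps+2\delta_{n+1}\quad\text{otherwise}.
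\]
By induction, $\delta_n\le2\eps$ on favourable levels and $\delta_n\le5\eps$ on the others.

Let $F_\varsigma:=\{x:\varsigma x_1\ge R/2\}$. By Claim \ref{cl}, the probability $\PP(X^{M,\varsigma}_1\notin F_\varsigma)$, averaged over the offsets, is at most $1/20$. By Fatou's lemma there is a deterministic choice of the offsets for which
\[
\liminf_{M\to\infty}\sum_{\varsigma=\pm1}\PP(X^{M,\varsigma}_1\notin F_\varsigma)\le1/10.
\]
Fix this choice, and a subsequence along which the lower limit is attained. Lemma \ref{limit} yields two weak solutions $X^{\varsigma}$ with the same drift $b$. As $F_\varsigma$ is closed, $\PP(X^\varsigma_1\in F_\varsigma)\ge9/10$. The sets $F_{1}$ and $F_{-1}$ are disjoint, so the two laws differ.
\end{proof}

The last example uses a Lyapunov function that grows like a power between $1$ and the stability index, as in \cite[Example 1]{KY}. Here each coordinate needs its own length scale.

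\begin{proposition}\label{noex}
If $p_*/p+1/q>1$, then some $b\in L^q(\R_+;L^p(\Rd))$ admits no weak solution.
\end{proposition}

\begin{proof}
Put $N(x):=\max_j|x_j|^{\alpha_j-1}$, so that $\{N\le v\}$ has measure $2^dv^{p_*}$. Let $c:=(\alpha-1)/2$, $K\ge1$ and $\lambda\in(0,1)$. With $\mathrm{sgn}\,0:=1$, define
\[
b^j(t,x):=-\mathrm{sgn}(x_j)w(t,x),\qquad w(t,x):=\frac1t\Big(1\wedge\frac{Kt}{N(x)}\Big)^\lambda\one_{\{N(x)\le t^c\}}\one_{(0,1]}(t).
\]
We have $w\le t^{\lambda-1}(t^{-1}\wedge K/N)\one_{\{N\le t^c\}}$. So $t^{1-\lambda}\|w(t)\|_p$ is bounded by a multiple of $t^{c(p_*/p-1)}$, of $1+|\log t|$, or of $t^{p_*/p-1}$, according as $p<p_*$, $p=p_*$ or $p>p_*$. We can therefore fix $\lambda$ so close to one that $b\in L^q(\R_+;L^p)$ for every $K$.

Suppose that $X$ is a weak solution. On $[0,t]$ the function $|X^j-S^j|$ cannot increase while it exceeds $\sup_{u\le t}|S^j_u|$. Hence $|X^j_t|\le2\sup_{u\le t}|S^j_u|$. By \eqref{small} with $\beta=1/2$, the stopping time $\tau:=\inf\{t:N(X_t)>t^c\}$ is almost surely positive.

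For $0<T\le1$ put $R_j:=(KT)^{1/(\alpha_j-1)}$ and $\lambda_j:=\lambda(\alpha_j-1)$, and let
\[
f_j(v):=(1+v^2)^{(1+\lambda_j)/2},\qquad F(x):=\sum_jR_jf_j(x_j/R_j).
\]
We have $|f_j(v+y)-f_j(v)-yf_j'(v)|\le C(y^2\wedge|y|^{1+\lambda_j})$ and $1+\lambda_j<\alpha_j$. By scaling, $AF\le C\sum_jR_j^{1-\alpha_j}=C_1/(KT)$, where $C_1$ does not depend on $K$ or $T$. Moreover $b\cdot\nabla F\le0$ everywhere.

Let $0<t\le T$ and $N(x)\le t^c$. If $N(x)\le KT$, then $w(t,x)\ge1/T$. If $N(x)>KT$, then $w(t,x)\ge T^{-1}(KT/N(x))^\lambda$, and $|f_j'(x_j/R_j)|\ge\frac12(N(x)/(KT))^\lambda$ for an index $j$ at which $N(x)$ is attained. In that case $b\cdot\nabla F\le-1/(2T)$. Since $F\ge0$, It\^o's formula and localization give
\[
\frac1{2T}\E\int_0^{T\wedge\tau}\one_{\{N(X_t)>KT\}}\,dt\le F(0)+\frac{C_1}K.
\]
Adding the time spent in $\{N\le KT\}$, we obtain
\[
\frac{\E[T\wedge\tau]}T\le2F(0)+\frac{2C_1}K+\E\Big[1\wedge\int_0^T|b(t,X_t)|\,dt\Big].
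\]
Let $T\downarrow0$. Then $F(0)=\sum_jR_j\to0$, and the last term tends to zero by \eqref{int}. So $1\le2C_1/K$, which is false for large $K$.
\end{proof}

\subsection*{Proof of Theorems \ref{main}--\ref{exist}}
Theorem \ref{exist} follows from Propositions \ref{ex} and \ref{noex}. The three parts of Theorem \ref{endpoint} are given by Propositions \ref{ex}, \ref{uniq} and \ref{tree}.

In Theorem \ref{main}, condition (i) is sufficient by Proposition \ref{line}. Under condition (ii) we have $d\ge3$, and every $b\in\CL^{p_c,\infty}$ has two subcritical components, so Theorem \ref{endpoint} applies. If neither condition holds, there are two possibilities. Either $Q/p+1/q>1-H$, and we use Proposition \ref{super}. Or $(p,q)=(p_c,\infty)$ and at most one index exceeds $\alpha$, and we use Theorem \ref{endpoint}(iii) after a permutation of the coordinates. \qed

\end{document}
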